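# Four-Loop Supergraph Calculation of the Effective Potential for F-type Broken SUSY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the effective potential of the O'Raifeartaigh model at four loops, to leading order in the supersymmetry-breaking parameter and for any number of flavours. This is two loops beyond the order-$\delta^2$ linear delta expansion and one loop beyond the known effective Kähler potential. Along the whole classical flat direction, the four-loop term is a sum of nine explicit integrals. At large field we reduce them, exactly in the dimension, to known tadpoles and obtain the potential in closed form. For the minimal model,
$$V/|\xi|^2=1-\tfrac12a^2+12.6915\,a^3-60.4716\,a^4,$$
where $a$ is the loop-counting coupling at the scale of the heavy mass.

## I. Introduction

When supersymmetry (SUSY) is broken by an F-term in a renormalizable model [1], the classical vacuum has a flat direction. The potential along it is a purely radiative effect. Its large-field part drives the inverted hierarchy mechanism [2] and F-term hybrid inflation [3], so its higher-order corrections are of direct interest.

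Abdalla, Farias, Helayël-Neto, Nedel and Senise [4] combined supergraphs with the linear delta expansion (LDE). They obtained the potential of the minimal O'Raifeartaigh model to $\mathcal O(\delta^2)$, which includes two loops. If the variational masses are set equal to the field-dependent ones, the bilinear insertions cancel and an $L$-loop graph is of order $\delta^{2L-2}$. In that counting, four loops is $\mathcal O(\delta^6)$.

The two-loop effective Kähler potential was found in Ref. [5]. Martin has since obtained the three-loop potential of general theories [6] and the three-loop Kähler potential of chiral models [7]. To our knowledge, these are the highest orders available. Beyond them, the leading divergences [8] and the five-loop anomalous dimensions [9] have been studied. Neither determines the finite four-loop term.

Here we calculate that term. The result is given as momentum integrals for every value of the flat direction, and in closed form at large field. We work to order $|\xi|^2$, since higher powers of $\xi$ are suppressed by inverse powers of a large field.

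Section II gives the superspace rules. Section III contains the graphs, their reduction and their renormalization. The results are collected in Section IV and discussed in Section V. The Appendix evaluates the auxiliary integrals.

## II. Superspace Rules for the Effective Potential

We consider
$$
\mathcal L=\int d^4\theta\,(\bar XX+\bar\Phi_{1i}\Phi_{1i}+\bar\Phi_{2i}\Phi_{2i})-\Big[\int d^2\theta\,\big(\xi X+m\Phi_{1i}\Phi_{2i}+\tfrac12\lambda X\Phi_{1i}\Phi_{1i}\big)+h.c.\Big],\tag{1}
$$
with $i=1,\dots,N$. The model of Ref. [4] has $N=1$ and $\lambda=2g$. We write
$$n=N/2,\qquad a=|\lambda|^2/16\pi^2,\qquad M=\lambda X .$$

For $|\lambda\xi|<m^2$, the classical vacua have $\Phi_1=\Phi_2=0$ and arbitrary $X$. The superpotential is not renormalized [10], and the $O(N)$ symmetry forbids mixing of $X$ with the other fields. Eliminating the auxiliary field therefore gives
$$
V(X)=\frac{|\xi|^2}{\mathcal Z},\qquad \mathcal Z=\partial_X\partial_{\bar X}K,\tag{2}
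$$
to order $|\xi|^2$. Here $K$ is the effective Kähler potential, obtained from the one-particle-irreducible vacuum supergraphs at constant $X$.

Let $s=p^2$ be Euclidean. Integrating out $\Phi_2$ multiplies the kinetic term of $\Phi_1$ by $h=1+m^2/s$. In the chiral representation,
$$
\langle X\bar X\rangle=\frac{e^{\theta p\bar\theta}}{s},\qquad
\langle\Phi_1\bar\Phi_1\rangle=\Delta\,e^{\theta p\bar\theta},\qquad
\langle\Phi_1\Phi_1\rangle=\Delta_M(\theta-\theta')^2,
$$
$$
\Delta=\frac{h}{sh^2+|M|^2},\qquad \Delta_M=\frac{|M|}{sh^2+|M|^2}.\tag{3}
$$
The exponent is normalized by $\int d^4\theta\,e^{\theta p\bar\theta}=-p^2$. We have dropped a phase from $\langle\Phi_1\Phi_1\rangle$. It cancels because each graph has equally many $\Phi_1\Phi_1$ and $\bar\Phi_1\bar\Phi_1$ lines.

The usual D-algebra then becomes a Gaussian integral. Label each vertex as chiral or antichiral. Lines between like vertices identify their Grassmann coordinates and merge the vertices into clusters. The graph vanishes if such lines close a loop.

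Let $p_{ij}$ be the total momentum flowing from chiral cluster $i$ to antichiral cluster $j$. The rows and columns of this matrix sum to zero, so one $\theta$ and one $\bar\theta$ drop out of the exponent. They form the $\int d^4\theta$ that multiplies $K$. With $r$ clusters of each kind, the remaining Berezin integral gives the numerator
$$
(-1)^{r-1}\det\,(p_{ij}\cdot\sigma)_{i,j<r},\qquad \det(p\cdot\sigma)=p^2.\tag{4}
$$
For $r=1$ this is $1$, and for $r=2$ it is $-p_{11}^2$. For $r=3$ it is
$$
\begin{gathered}
S=p_{11}^2p_{22}^2+p_{12}^2p_{21}^2-2\,p_{12}\cdot w,\\
w=(p_{11}\cdot p_{21})p_{22}+(p_{22}\cdot p_{21})p_{11}-(p_{11}\cdot p_{22})p_{21},
\end{gathered}\tag{5}
$$
apart from a parity-odd term that integrates to zero.

## III. Effective Potential at Four Loops

This section is technical, and its outcome is summarized in Section IV.

We use dimensional reduction with $d=4-2\epsilon$ and the measure $d^dk/[\pi^{d/2}\Gamma(1+\epsilon)]$. We write $\langle f\rangle=\int_kf$, denote convolution by $*$, and set $[f_1,f_2,f_3]=\langle(f_1*f_2)f_3\rangle$. In bare quantities,
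$$
K=|X|^2+|\lambda|^{-2}\sum_{L\ge1}a^LK_L .
$$

### A. Up to Three Loops

The one-loop self-energies are built from
$$B=\Delta*\Delta,\qquad b=\Delta*\frac1s .$$
They shift the kinetic factor of $X$ by $anB$, and $h$ by $ab$. With a prime denoting $\partial/\partial h$, the rules give
$$
\begin{gathered}
K_1=n\Big\langle\frac{\ln(sh^2+|M|^2)}{s}\Big\rangle,\qquad K_2=n\langle B/s\rangle,\\
K_3=-\tfrac12n^2\langle B^2/s\rangle+n\langle b^2\Delta'\rangle+nT .
\end{gathered}\tag{6}
$$
The tetrahedron is
$$
T=\int_{k_1,k_2,k_3}\frac{\Delta_M(k_1)\Delta(k_2)\Delta_M(k_3)\Delta(k_1-k_2+k_3)}{(k_1-k_2)^2(k_2-k_3)^2}.
$$

### B. Four Loops

A four-loop graph consists of closed $\Phi_1$ loops, with six vertices in total, and three $X$ lines. There are nine one-particle-irreducible possibilities.

| Graph | Loop lengths | Description | Automorphisms |
|---|---|---|---|
| $\mathcal G_1$ | 2, 2, 2 | ring of bubbles | 48 |
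| $\mathcal G_2$ | 2, 4 | chord between neighbours | 4 |
| $\mathcal G_3$ | 2, 4 | diagonal chord | 8 |
| $\mathcal G_4$ | 3, 3 | three rungs | 12 |
| $\mathcal G_5$ | 6 | three short chords | 6 |
| $\mathcal G_6$ | 6 | three parallel chords | 4 |
| $\mathcal G_7$ | 6 | one crossing | 2 |
| $\mathcal G_8$ | 6 | two crossings | 4 |
| $\mathcal G_9$ | 6 | three crossings | 12 |

Each $\Phi_1$ loop gives a factor $N$, and each $X$ line has two orientations. Summing the eight labellings with Eq. (4), we find
$$
K_4=\tfrac13n^3\mathcal G_1-2n^2(\mathcal G_2+\mathcal G_3+\mathcal G_4)+n\big(\tfrac13\mathcal G_5+\mathcal G_6+2\mathcal G_7+2\mathcal G_8+\mathcal G_9\big).\tag{7}
$$

The first set contains only bubbles:
$$
\mathcal G_1=\langle B^3/s\rangle,\quad \mathcal G_2=[B/s,b\Delta',\Delta],\quad \mathcal G_5=\langle b^3\Delta''\rangle,\quad \mathcal G_6=[1/s,b\Delta',b\Delta'].\tag{8}
$$

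The second set dresses the tetrahedron. The integral $\mathcal G_3$ is $T$ with a factor $B$ on one massless line. The integral $\mathcal G_7$ is the sum of $T$ with $\Delta(k_2)\to b\Delta'$ and $T$ with $\Delta_M(k_1)\to b\Delta_M'$.

The third set consists of the two prisms. Define
$$C_0(k,l)=\int_q\frac{\Delta(k+q)\Delta(l+q)}{q^2},\qquad C(k,l)=\int_q\frac{\Delta_M(k+q)\Delta(l+q)}{q^2}.$$
In $\mathcal G_4$, six labellings survive, each with $r=2$ and one rung cancelled. In $\mathcal G_8$, four labellings have $r=1$ and four have $r=2$. Thus
$$
\begin{aligned}
\mathcal G_4&=\int_{k,l}\Delta_M(k)\Delta_M(l)\,C_0(k,l)^2,\\
\mathcal G_8&=\int_{k,l}\frac{\Delta_M(k)\Delta_M(l)C(k,l)C(l,k)-l^2\Delta(k)\Delta(l)C(k,l)^2}{(k-l)^2}.
\end{aligned}\tag{9}
$$

The last graph is nonplanar. Its momenta form a $3\times3$ matrix $p_{ij}$ with vanishing row and column sums. Two labellings have $r=3$ and six have $r=1$, so
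$$
\mathcal G_9=\int\frac{\Delta(p_{12})\Delta(p_{21})}{p_{11}^2p_{22}^2p_{33}^2}\Big[\frac S3\prod\Delta(p_{ij})+\prod\Delta_M(p_{ij})\Big].\tag{10}
$$
Both products run over $ij=13,31,23,32$. Equations (7)–(10) hold for all $X$ and $m$.

### C. Reduction at Large Field

The integrals are infrared convergent at $m=0$. For $|M|\gg m$ we may therefore set $h=1$, with an error of relative order $m^2/|M|^2$ times logarithms. We put $|M|=1$ and
$$D=s+1,\qquad e_k=1-k\epsilon,\qquad \Theta=s\,d/ds .$$
Then
$$\Delta=\Delta_M=\frac1D,\qquad \Delta'=\frac{1-s}{D^2},\qquad \Delta_M'=-\frac{2s}{D^2},\qquad \Delta''=\frac{2s(s-3)}{D^3}.$$
All vacuum integrals share a factor $1/e_1$. **From here on, every vacuum integral, including $K_L$, is multiplied by $e_1$.**

Our tools are mass scaling and integration by parts [11]. For a one-loop subgraph with momenta $k_i$ and propagator powers $r_i$, the vector $k_j$ gives
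$$
d-2r_j-\sum_{i\ne j}r_i(1+\mathbf i^+\mathbf j^-)+\sum_ir_i\big[(k_i-k_j)^2+m_i^2+m_j^2\big]\mathbf i^+=0,\tag{11}
$$
where $\mathbf i^\pm$ shifts $r_i$ by $\pm1$. For a function of $s$, we also have $\langle(\Theta+2-\epsilon)f\rangle=0$.

**One-loop functions.** Let
$$\dot B=D^{-2}*D^{-1},\quad \dot b=D^{-2}*s^{-1},\quad b^\circ=D^{-1}*s^{-2},\quad G=s^{-1}*s^{-1}.$$
Equation (11) and scaling give
$$
\begin{gathered}
(s+4)\dot B=\frac1\epsilon-e_2B,\qquad \Theta B=2\dot B-\epsilon B,\\
D\dot b=\frac1\epsilon-e_2b,\qquad (\Theta+1+\epsilon)\dot b=\frac{1+2\epsilon\dot b}{D}=\epsilon(\dot b-b^\circ).
\end{gathered}\tag{12}
$$

**Two-loop functions.** Consider the self-energy with line momenta $k,\ k+p,\ l,\ l+p,\ k-l$. We call it $H_0$, $H_1$ or $H_2$ for the masses $(1,1,1,1,0)$, $(1,1,0,0,1)$ or $(1,0,0,1,1)$, respectively. In $\dot H_2$ the first line is squared.

We apply Eq. (11) to the $k$ loop, with $j=5$ for the first three relations and $j=2$ for the last:
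$$
\begin{aligned}
\epsilon H_0&=U-B\dot B,&(\Theta+1+\epsilon)H_1&=G\dot B-U,\\
(\Theta+1+\epsilon)H_2&=\dot H_2-\tfrac12R_1,&D\dot H_2&=2\epsilon H_2+R_2 .
\end{aligned}\tag{13}
$$
The terms with a cancelled line are
$$
U=\frac bD*\frac1{D^2},\qquad R_1=\frac Bs*\frac1{D^2}+\frac bD*\frac1{s^2}-b(\dot b+b^\circ),\qquad R_2=\frac{2\dot B}s*\frac1D-\frac{\dot b}D*\frac1s .
$$

We have $T=\langle H_0/s\rangle=\langle H_2/D\rangle$ and $\mathcal G_3=\langle BH_0/s\rangle$. Scaling gives $\langle H_2/D^2\rangle=3\epsilon T/4$, so
$$
\mathcal G_7=\Big\langle bH_2\Big(\frac4{D^2}-\frac3D\Big)\Big\rangle=\frac1{e_2}\Big[3\langle\dot bH_2\rangle-4\langle\dot bH_2/D\rangle-\frac{3e_1}\epsilon T\Big].
$$
Integrating $\dot bH_2$ by parts with Eqs. (12) and (13) fixes the middle term:
$$
4\epsilon\langle\dot bH_2/D\rangle=3\epsilon\langle\dot bH_2\rangle+\tfrac12\langle\dot bR_1\rangle-\langle\dot bR_2/D\rangle-T.\tag{14}
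$$

**Prisms.** We need four wheels, each with four spokes.

- $W_a$ has massive spokes and an alternating massive and massless rim.
- $W_b$ has one massless rim line. The two spokes touching that line are massive, and the other two are massless.
- $W_s$ is $W_b$ with a massive spoke squared.
- $W_r$ is $W_b$ with the rim line opposite the massless one squared.

Equation (9) becomes $\mathcal G_4=W_a$ and $\mathcal G_8=2\Pi-W_b$, where $\Pi$ is the scalar nine-line prism of $\mathcal G_8$.

We apply Eq. (11) to a triangle with one massless line, taking that line as $j$. For $W_s$ we also integrate by parts using Eq. (13). For $W_r$ we use the triangle with two massless spokes and take its rim line as $j$. The results are
$$
\begin{aligned}
\epsilon W_a&=\langle\dot BH_1\rangle-\langle\dot BH_0\rangle,\\
\epsilon W_b&=\langle\dot bH_2\rangle-\langle\dot BH_1\rangle,\\
\epsilon\Pi&=W_s-\langle\dot BH_0/s\rangle,\\
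e_{-2}W_s&=3\epsilon^2W_b+\langle G\dot B^2\rangle-\langle\dot BU\rangle+\tfrac12\langle\dot bR_1\rangle,\\
W_r&=\epsilon W_b-\langle b^\circ H_2\rangle-e_2\langle GH_0/s\rangle .
\end{aligned}\tag{15}
$$

**The nonplanar graph.** Let $\{f\}$ denote the nonplanar scalar integral with numerator $f$. Put $Y=\{1\}$ and $D_{ij}=p_{ij}^2+1$ for $i\ne j$. Then $\mathcal G_9=Y+\{S\}/3$, and cancelling a line gives
$$\{p_{ii}^2\}=W_a,\qquad \{D_{ij}\}=W_b,\qquad \{D_{21}/D_{12}\}=W_r .$$

The six massive lines are equivalent, so scaling gives $e_4\{S\}=-6\{S/D_{12}\}$. In the latter integral, the last term of Eq. (5) is a derivative of $1/D_{12}$ along $w$. We integrate it by parts around the loop formed by the lines $11,12,22,21$. No massless line gets squared, because $p_{11}\cdot w\propto p_{11}^2$ and $p_{22}\cdot w\propto p_{22}^2$. Using the symmetry $p_{ij}\leftrightarrow p_{ji}$, we obtain
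$$
\begin{aligned}
\Big\{\frac S{D_{12}}\Big\}=\Big\{&\frac{p_{11}^2p_{22}^2}{D_{12}}+\frac{p_{12}^2p_{21}^2}{D_{12}}+\frac{4(p_{11}\cdot p_{12})(p_{22}\cdot p_{12})}{D_{12}}\\
&+2e_1(p_{11}+p_{22})\cdot p_{12}+2p_{11}\cdot p_{22}\Big(\frac1{D_{12}}-\epsilon\Big)\Big\}.
\end{aligned}\tag{16}
$$
With $\eta=1+(p_{12}-p_{21})^2/4$, the scalar products are
$$
\begin{gathered}
2p_{11}\cdot p_{12}=D_{13}-D_{12}-p_{11}^2,\qquad 2p_{22}\cdot p_{12}=D_{32}-D_{12}-p_{22}^2,\\
2p_{11}\cdot p_{22}=4\eta+\textstyle\sum_ip_{ii}^2-D_{13}-D_{31}-D_{23}-D_{32}.
\end{gathered}
$$
To remove $\eta$, we rescale first the symmetric part of the matrix $p_{ij}$, and then the whole matrix. The two identities are
$$
12\{\eta/D_{12}\}=3e_{-2}Y+3W_r,\qquad 12\{\eta/D_{12}\}=8\epsilon\{\eta\}+2Y .
$$
By Eq. (15) and the mass scaling of the wheels, the five terms of Eq. (16) are, in order,
$$
\begin{gathered}
\langle\dot BH_0\rangle,\qquad W_b-W_r-\tfrac16(5-4\epsilon)Y,\qquad(2-\epsilon)W_a-e_1W_b,\\
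-2e_1W_a,\qquad\tfrac12e_2Y+\tfrac12W_r-\epsilon W_a .
\end{gathered}
$$
Their sum yields
$$
e_4\{S\}=2(1+\epsilon)Y+3W_r-6\epsilon W_b-6\langle\dot BH_0\rangle.\tag{17}
$$

**Results of the reduction.** Besides $Y$, we use the finite quantities
$$
\begin{gathered}
\omega=4\langle\dot B^2/s\rangle,\quad \chi=4\epsilon e_2\langle G\dot B^2/s\rangle,\quad \rho=e_{-2}\langle(s+4)\dot B^3/s\rangle,\quad \kappa=e_2\langle\dot b^3\rangle,\\
\nu=[D^{-2}*D^{-2},\,D^{-2}*D^{-2},\,1/s],\quad \alpha=\epsilon^2e_2\langle\dot BH_1\rangle,\quad \beta=\epsilon^2e_2\langle\dot bH_2\rangle,
\end{gathered}
$$
and two Gamma-function expressions $\tau_1,\tau_2$ defined in the Appendix. Inserting the integrals listed there gives
$$
K_1=\frac n{\epsilon e_1},\qquad K_2=-\frac n{\epsilon^2e_2},
$$
$$
K_3=\frac{n^2(\epsilon^{-3}-4\omega)}{3e_2e_3}+\frac n{e_2e_3}\Big[\frac{4-9\epsilon}{3\epsilon^3}+\tau_1\Big]+nT,\qquad T=\frac{2\omega-3\tau_1}{3\epsilon e_2}.
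$$
At four loops, exactly in $\epsilon$,
$$
\begin{aligned}
\mathcal G_1&=\frac1{\epsilon e_2^2e_4}\Big[-\frac1{2\epsilon^3}+5\omega+\frac{3e_6}{e_{-2}}\rho\Big],\\
\mathcal G_2&=\frac1{\epsilon e_2^2e_3e_4}\Big[\frac{7-36\epsilon+48\epsilon^2}{12\epsilon^3}+e_2e_4\tau_1-\frac43e_3e_4\omega-\frac83(1-\epsilon-4\epsilon^2)\nu\Big],\\
\mathcal G_3&=\frac1{\epsilon^2e_2^2}\Big[\frac\omega6-e_2\tau_1+\frac{e_6}{2e_{-2}}\rho+\frac83\epsilon\nu\Big],\\
\mathcal G_5&=-\frac1{\epsilon^4e_2^2}\Big[\frac{3-2\epsilon-4\epsilon^2}{e_{-2}}+\frac1{2e_4}\Big]-\frac{3e_2\tau_1+(3-10\epsilon)\kappa}{2\epsilon e_2^3e_4},\\
\mathcal G_6&=\frac1{\epsilon^4e_2^2}\Big[\frac{4\epsilon^2}{e_{-2}}-\frac23-\frac1{6e_4}\Big]-\frac{2(e_4\tau_1+\tau_2)}{\epsilon e_2^2e_4},\\
\mathcal G_7&=\frac1{\epsilon^2e_2^2}\Big[\frac34e_4\tau_1+\frac{\tau_2}2-\frac23e_3\omega-\frac23\nu+\frac\kappa4\Big].
\end{aligned}\tag{18}
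$$
The graphs $\mathcal G_4$, $\mathcal G_8$ and $\mathcal G_9$ follow from Eq. (17) and
$$
\begin{gathered}
W_a=\frac{2\alpha-\omega+\rho}{2\epsilon^3e_2},\qquad W_b=\frac{\beta-\alpha}{\epsilon^3e_2},\qquad \langle\dot BH_0\rangle=\frac{\omega-\rho}{2\epsilon^2e_2},\\
\Pi=\frac1{\epsilon^2e_2e_{-2}}\Big[3(\beta-\alpha)+\tau_1+\frac{\tau_2}2+\frac{\omega+2\nu}3-\frac\chi2-\rho-\frac\kappa4\Big],\\
W_r=\frac1{\epsilon^2e_2}\Big[\frac32\beta-\alpha-\frac{\tau_1}8+\frac34\tau_2+\frac\nu3-\frac\chi2-\frac\kappa8\Big].
\end{gathered}\tag{19}
$$

### D. Regularization and Renormalization

Only the kinetic terms of $X$ and $\Phi_1$ need counterterms. The bare quantities are
$$Z_X|X|^2,\qquad a/(Z_XZ_\Phi^2),\qquad |M|^2/Z_\Phi^2,\qquad m^2/Z_\Phi .$$
At large field $K_L\propto|M|^{2-2L\epsilon}$, so $\partial_X\partial_{\bar X}$ produces a factor $e_L^2$. With $\ell=\ln(|\lambda X|^2/\mu^2)$,
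$$
\mathcal Z=Z_X+\sum_La^L\exp(-L\epsilon\ell)\,Z_X^{1-L}Z_\Phi^{-2Le_1}\,q_L,\qquad q_L=\frac{e_L^2}{e_1}K_L.\tag{20}
$$
Minimal subtraction with our measure gives the $\overline{\rm DR}$ scheme, in which
$$
\ln Z_i=\int_0^a\frac{da}a\,\frac{\gamma_i}{\gamma_X+2\gamma_\Phi-\epsilon}.
$$
The three-loop anomalous dimensions [12], specialized to Eq. (1), are
$$
\begin{aligned}
\gamma_X&=na-2na^2+n(4n+1+6\zeta_3)a^3+\gamma_4a^4,\\
\gamma_\Phi&=a-(n+1)a^2+(1+5n-n^2+6\zeta_3)a^3.
\end{aligned}\tag{21}
$$
We leave $\gamma_4$ to be fixed by the calculation.

The first two coefficients are $q_1=n/\epsilon$ and $q_2=-ne_2/(\epsilon^2e_1)$. The expansions (A7), which contain two constants $\omega_1$ and $\omega_2$, give
$$
\begin{aligned}
q_3={}&\frac{ne_3(n+4-9\epsilon)}{3\epsilon^3e_1e_2}-\frac43n^2(7\zeta_3+\epsilon\omega_1)+n\Big[\frac{2\zeta_3}\epsilon-\frac{10}3\zeta_3+12\zeta_4+\frac23\omega_1\Big]\\
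&+n\epsilon\Big[-4\zeta_3-48\zeta_4-2\omega_1+\frac23\omega_2-48\zeta_5\Big]+\mathcal O(\epsilon^2),
\end{aligned}
$$
$$
\begin{aligned}
q_4={}&-\frac{e_4}{6\epsilon^4e_1e_2^2}\Big[n^3+n^2\frac{7-36\epsilon+48\epsilon^2}{e_3}+4ne_2(3-8\epsilon)\Big]\\
&+n^3\Big[\frac{53\zeta_3}{3\epsilon}-\frac{91}3\zeta_3-\frac32\zeta_4+\frac83\omega_1\Big]\\
&+n^2\Big[-\frac{3\zeta_3}{\epsilon^2}+\frac1\epsilon\Big(\frac{179}3\zeta_3-\frac{45}2\zeta_4-\frac43\omega_1-10\zeta_5\Big)\\
&\qquad\quad-\frac{25}3\zeta_3+\frac{255}2\zeta_4+\frac{44}3\omega_1-\frac43\omega_2+83\zeta_5+35\zeta_6+38\zeta_3^2\Big]\\
&+n\Big[-\frac{10\zeta_3}{\epsilon^2}+\frac{25\zeta_3-69\zeta_4-4\omega_1-10\zeta_5}\epsilon\\
&\qquad\quad+\frac{127}3\zeta_3+\frac{747}2\zeta_4+16\omega_1-4\omega_2+247\zeta_5+50\zeta_6+23\zeta_3^2\Big]+\mathcal O(\epsilon).
\end{aligned}
$$

At order $a^4$ in Eq. (20), the poles $\epsilon^{-4}$, $\epsilon^{-3}$ and $\epsilon^{-2}$ cancel for each power of $n$. The constant $\omega_1$ drops out of the simple pole, which gives
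$$
\gamma_4=n^3\Big(\frac{10}3-4\zeta_3\Big)-n^2\Big(\frac{56}3+12\zeta_3-6\zeta_4+40\zeta_5\Big)-n\Big(\frac83+44\zeta_3-12\zeta_4+40\zeta_5\Big).\tag{22}
$$

## IV. Summary of the Results and Numerical Analysis

The finite part of Eq. (20) is our main result. For $|\lambda X|\gg m$ and at the scale $\mu=|\lambda X|$,
$$
V=\frac{|\xi|^2}{\mathcal Z},\qquad \mathcal Z=1+na^2+z_3a^3+z_4a^4+\mathcal O(a^5).\tag{23}
$$
The three-loop coefficient, which falls within the scope of Ref. [7], is
$$
z_3=-n^2\Big(1+\frac{28}3\zeta_3\Big)-n\Big(2+\frac{10}3\zeta_3-c\Big),
$$
where
$$
c=32\,{\rm Li}_4(\tfrac12)+\tfrac43\ln^42-\tfrac43\pi^2\ln^22-22\zeta_4\simeq-13.26651 .
$$
The new four-loop coefficient is
$$
\boxed{\begin{aligned}
z_4={}&n^3\Big(\frac{17}6-\frac{91}3\zeta_3-\frac32\zeta_4\Big)\\
&+n^2\Big(\frac{53}6+\frac{119}3\zeta_3-\frac{33}2\zeta_4+4c-13\zeta_5+35\zeta_6+38\zeta_3^2\Big)\\
&+n\Big(-\frac{10}3+\frac{115}3\zeta_3+\frac{27}2\zeta_4-41\zeta_5+50\zeta_6+23\zeta_3^2\Big).
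\end{aligned}}\tag{24}
$$
The constants ${\rm Li}_5(\frac12)$ and $\pi^4\ln2$ occur in individual graphs but cancel in the renormalized sum.

Since the bare $K$ does not depend on $\mu$,
$$
(1-2\gamma_\Phi)\,\partial_\ell\mathcal Z=\big[(\gamma_X+2\gamma_\Phi)\,a\partial_a-\gamma_X\big]\mathcal Z.\tag{25}
$$
With Eqs. (21)–(24), this gives all the logarithms of $X$ through four loops. With the anomalous dimensions of Ref. [9], it also fixes every field-dependent five-loop term, and hence the slope of the potential at five loops.

### A. Checks

Besides the pole cancellations, we have two comparisons with independent calculations.

First, the rational part of Eq. (22) is $\frac5{12}N^3-\frac{14}3N^2-\frac43N$. It agrees with the four-loop renormalization of the $O(N)$ Wess-Zumino model [9].

Second, Eqs. (18), (19) and (A7) give the finite parts below. They coincide with four values obtained by a Padé method in Ref. [13].

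| Integral | Finite part | Entry in Ref. [13] |
|---|---|---|
| $\mathcal G_3/e_1$ | $27.300681$ | $T^f_{52}$ |
| $W_a/e_1$ | $-29.703462$ | $T^f_{61}$ |
| $W_b/e_1$ | $-26.496479$ | $T^f_{72}$ |
| $\Pi/e_1$ | $2.440346$ | $T^f_{62}$ |

### B. Size of the Corrections

For the minimal model, and for the ungauged hybrid inflation model, Eq. (23) gives
$$
\begin{aligned}
N=1:&\qquad V/|\xi|^2=1-\tfrac12a^2+12.6915\,a^3-60.4716\,a^4,\\
N=2:&\qquad V/|\xi|^2=1-a^2+31.4926\,a^3-125.316\,a^4.
\end{aligned}
$$
The largest coupling in Ref. [4] is $g=1.2$, or $a\simeq0.0365$. There the three corrections for $N=1$ are $-6.7\times10^{-4}$, $+6.2\times10^{-4}$ and $-1.1\times10^{-4}$. The two- and three-loop terms nearly cancel. The four-loop term is about six times smaller than either, but it exceeds their sum in magnitude.

## V. Concluding Remarks

We have obtained the four-loop effective Kähler potential of the O'Raifeartaigh model along its flat direction. At large field it gives the closed-form potential (23), (24). The nonplanar supergraph is tractable because its determinant numerator can be integrated by parts without squaring a massless line.

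Unlike the two-loop calculation of Ref. [4], ours keeps only the order $|\xi|^2$ and involves no variational optimization. For $|\lambda X|\lesssim m$, including the vacuum at $X=0$, the result is given by the integrals (7)–(10) with the same counterterms. We have not evaluated them in that region. Doing so, and adding gauge multiplets, are the natural next steps.

## Appendix: Auxiliary Integrals

**Products of bubbles.** Define
$$A_k(r)=\langle s^rB^{k-1}\dot B\rangle,\qquad E_k(r)=\langle s^rB^{k-2}\dot B^2\rangle,\qquad F_k(r)=\langle\dot b^kD^{-r}\rangle .$$
Equation (12) and $\langle(\Theta+2-\epsilon)f\rangle=0$ imply
$$
\begin{aligned}
&2kA_k(r)=[(k+1)\epsilon-2-r]\,\langle s^rB^k\rangle,\\
&e_2A_k(r)=A_{k-1}(r)/\epsilon-E_k(r+1)-4E_k(r),\\
&(r+e_{k+1})E_k(r+1)+(8-2k+4r-4\epsilon)E_k(r)+\tfrac{2(k-2)}\epsilon E_{k-1}(r)+2A_{k-1}(r)=0,\\
&(1-r-k+e_{k+1})F_k(r)+(r+2k\epsilon)F_k(r+1)+kF_{k-1}(r+1)=0 .
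\end{aligned}\tag{A1}
$$
A factor $G\propto s^{-\epsilon}$ shifts $r$ by $-\epsilon$. The starting values are $\langle1/D\rangle=-1/\epsilon$, $\langle\dot B/s\rangle=1/(2\epsilon^2)$ and $\langle G\dot B/s\rangle=\langle\dot b^2\rangle/(2e_2)$.

These relations give $\mathcal G_1$, $\mathcal G_5$ and
$$
\begin{aligned}
e_2\langle B\dot B/s\rangle&=\frac1{6\epsilon^3}-\frac23\omega,& e_2\langle B\dot B^2\rangle&=\frac1{12\epsilon^4}+\frac{3\rho-5\omega}{6\epsilon},\\
e_2\langle B\dot B^2/s\rangle&=\frac\omega{4\epsilon}-\frac\rho{e_{-2}},& \langle B^2\dot B/s\rangle&=-\frac{e_4}6\mathcal G_1,\\
e_2\langle G\dot B^2\rangle&=\frac1{12\epsilon^4}+\frac{\tau_1-2\chi}{4\epsilon},& e_2\langle GB\dot B/s\rangle&=\langle G\dot B^2\rangle .
\end{aligned}\tag{A2}
$$

**Convolutions.** These are simplest in position space [14]. With $t=x^2/4$, the Fourier transforms of $1/s$, $1/D^2$ and $1/D$ are, respectively,
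$$
g_0=\frac{\Gamma(1-\epsilon)}{\Gamma(1+\epsilon)}t^{\epsilon-1},\qquad v=\frac{2t^{\epsilon/2}\mathrm K_\epsilon(2\sqrt t)}{\Gamma(1+\epsilon)},\qquad u=-\frac{dv}{dt}.
$$
Here $\mathrm K_\epsilon$ is a modified Bessel function, and $t\,du/dt=-e_1u-v$. In our normalization,
$$[f_1,f_2,f_3]=\int_0^\infty dt\,\tilde f_1\tilde f_2\tilde f_3/g_0 .$$
Equations (11) and (12) express the other functions through bubbles with raised powers. Their transforms are
$$
\begin{aligned}
1/s^2&\to-tg_0/\epsilon,& G/s&\to tg_0^2/(\epsilon e_2),\\
b/D&\to(u/\epsilon-g_0v)/e_2,& \dot b/D&\to[g_0(tu+\epsilon v)-u]/(2\epsilon),\\
b\Delta'&\to(2v-g_0tu)/(\epsilon e_2),& \dot B/s&\to(g_0+v^2-tu^2-\epsilon uv)/2,\\
B/s&\to g_0/\epsilon-uv+2(tu^2-v^2)/e_2 .
\end{aligned}\tag{A3}
$$

Moments of two Bessel functions follow by parts from
$$
\int_0^\infty dt\,t^{r-1}v^2=\frac{\Gamma(r)\Gamma(r+\epsilon)^2\Gamma(r+2\epsilon)}{\Gamma(2r+2\epsilon)\Gamma(1+\epsilon)^2}.
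$$
This formula also evaluates
$$
\tau_1=\int dt\,g_0v^2-\frac1{3\epsilon^3}=\langle\dot b^2\rangle-\frac1{3\epsilon^3},\qquad \tau_2=\int dt\,tg_0^2v^2-\frac1{12\epsilon^3}.
$$
The moments $I^r_k=\int dt\,t^ru^{4-k}v^k$ obey, for integer $r\ge0$,
$$
[r+1-(4-k)e_1]I^r_k=(4-k)I^r_{k+1}+kI^{r+1}_{k-1},\qquad I^0_3=\frac1{4\epsilon^4},\qquad I^0_4=\nu.\tag{A4}
$$
Terms with four Bessel functions and a leftover $1/g_0$ are three-loop integrals covered by (A1). In this way we obtain $\mathcal G_2$, $\mathcal G_6$ and
$$
\begin{aligned}
e_2\langle U/s\rangle&=\frac1{6\epsilon^3}-\tau_1,\qquad e_2\langle\dot BU\rangle=\frac1{12\epsilon^4}-\frac\omega{3\epsilon},\\
e_2\langle\dot BU/s\rangle&=\frac\omega{4\epsilon}-\frac{\tau_1}2-\frac23\nu,\qquad e_2^2\langle GU/s\rangle=\frac1{12\epsilon^4}+\frac{\tau_1-2\tau_2}{2\epsilon},\\
e_2^2\langle BU/s\rangle&=\frac1{12\epsilon^4}-\frac{2\omega+3e_2\tau_1}{3\epsilon}+\frac83\nu,\\
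\epsilon e_2\langle\dot bR_1\rangle&=\tfrac12e_4\tau_1+\tau_2-\tfrac12\kappa-\tfrac83\epsilon\nu,\\
\epsilon e_2\langle\dot bR_2/D\rangle&=\tau_2-(1+\epsilon)\tau_1+\tfrac23(\omega-e_{-2}\nu).
\end{aligned}\tag{A5}
$$

**Relation to known tadpoles.** The same rules relate our quantities to the standard QED-type master integrals [15,16]. For the last two relations, $BH_1$ and $bH_2$ are first integrated by parts with Eq. (13).
$$
\begin{aligned}
\langle B^2\rangle&=\frac{4[(3-11\epsilon)\epsilon^{-3}+8\epsilon\omega]}{3e_2e_3(2-3\epsilon)},\\
[B,B,1/s]&=\frac{512\epsilon\nu-(18-150\epsilon+344\epsilon^2)\epsilon^{-4}}{3e_2e_3e_4(2-3\epsilon)(3-4\epsilon)},\\
\langle B^3\rangle&=\frac{(3-23\epsilon+38\epsilon^2)/(2\epsilon^3)-(3-43\epsilon+94\epsilon^2)\omega+3e_3e_6\rho}{\epsilon e_2^3e_3e_4},\\
\langle GB^2\rangle&=\frac{2(1-8\epsilon+14\epsilon^2)\langle\dot b^2\rangle+8\epsilon e_3\chi}{\epsilon e_2^3e_3e_4},\\
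\langle b^3\rangle&=\frac{3[e_2(1-8\epsilon+13\epsilon^2)\langle\dot b^2\rangle+e_3^2e_6\kappa]}{4\epsilon e_2^4e_3e_4},\\
\langle BH_1\rangle&=-\frac1{6\epsilon^4e_2e_3^2}-\frac{2\alpha}{\epsilon^2e_2e_3}+\frac{(1-8\epsilon+14\epsilon^2)\tau_1/\epsilon+4e_3\chi-\frac83e_4\omega-\frac{32}3\epsilon\nu}{e_2^2e_3^2e_4},\\
\langle bH_2\rangle&=-\frac1{6\epsilon^4e_2e_3^2}-\frac{e_4\beta}{\epsilon^2e_2^2e_3}+\frac{[(1-5\epsilon-2\epsilon^2)\tau_1+e_3e_6\kappa]/(4\epsilon)-e_6\tau_2-\frac{16}3\epsilon\nu}{e_2^2e_3^2e_4}.
\end{aligned}\tag{A6}
$$
Up to normalization, these are $J_{5,1}$ (without its one-loop factor), $J_{5,2}$, $J_{6,1}$, $J_{6,2}$, $J_{6,3}$, $J_{7,1}$ and $J_{7,2}$ of Lee and Terekhov [16]. Their $J_{9,1}$ is $Y$.

We take the expansions from their Eqs. (19)–(22) and (24)–(27), where the constants were identified from high-precision values of convergent series. Together with the Gamma-function formula for $\tau_{1,2}$, they give, to the orders needed,
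$$
\begin{aligned}
\tau_1&=\tfrac83\zeta_3-12\zeta_4\epsilon+48\zeta_5\epsilon^2,\qquad \tau_2=\tfrac83\zeta_3-18\zeta_4\epsilon+104\zeta_5\epsilon^2,\\
\omega&=7\zeta_3+\omega_1\epsilon+\omega_2\epsilon^2,\qquad \nu=7\zeta_3+2\omega_1\epsilon+(4\omega_2-93\zeta_5)\epsilon^2,\\
\chi&=7\zeta_3+(\tfrac43\omega_1-\tfrac{15}2\zeta_4)\epsilon+(\tfrac{16}9\omega_2+\tfrac23\pi^4\ln2+\tfrac{124}3\zeta_5)\epsilon^2,\\
\kappa&=6\zeta_3-63\zeta_4\epsilon+414\zeta_5\epsilon^2,\qquad Y=\pi^4\ln2+\tfrac{253}2\zeta_5-\tfrac43\omega_2,\\
\omega-\rho&=\zeta_3+\tfrac32\zeta_4\epsilon-63\zeta_5\epsilon^2+(255\zeta_6+166\zeta_3^2)\epsilon^3,\\
\alpha&=\tfrac12\zeta_3+\tfrac34\zeta_4\epsilon-\tfrac{53}2\zeta_5\epsilon^2+(110\zeta_6+64\zeta_3^2)\epsilon^3,\\
\beta&=\tfrac12\zeta_3+\tfrac34\zeta_4\epsilon-\tfrac{43}2\zeta_5\epsilon^2+(85\zeta_6+\tfrac{105}2\zeta_3^2)\epsilon^3.
\end{aligned}\tag{A7}
$$
The two constants are
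$$
\omega_1=\tfrac32c-18\zeta_4,\qquad \omega_2=288\,{\rm Li}_5(\tfrac12)-\tfrac{12}5\ln^52+4\pi^2\ln^32+\tfrac{17}5\pi^4\ln2-\tfrac{465}2\zeta_5 .
$$
With these expansions the apparent poles of $\Pi$ and $W_r$ in Eq. (19) cancel. At $\epsilon=0$,
$$
\Pi=\tfrac{10}9\omega_2-\tfrac13\pi^4\ln2-\tfrac{805}6\zeta_5,\qquad W_r=5\zeta_5-\tfrac13Y .
$$
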